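\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{parskip, fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand\CA{{\mathcal A}}
\newcommand\CE{{\mathcal E}}
\newcommand\CV{{\mathcal V}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\grad{\operatorname{grad}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}

\title[Harmonic $\vee$-systems]
{Harmonic $\vee$-systems and restrictions of Coxeter arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\vee$-system determines a pencil of flat connections on the complement of a
hyperplane arrangement. The polynomial vector fields that are parallel for a
non-trivial member of the pencil are logarithmic. Feigin and Veselov asked
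when such fields generate the whole module of logarithmic vector fields, and
they called the $\vee$-system harmonic if they do. They showed that Coxeter
systems are harmonic, while their restrictions need not be.

We answer this question for every real $\vee$-system of rank at least three in
their list of known examples. In particular, exactly $15$ of the $40$ classes
of proper restrictions of $E_6$, $E_7$ and $E_8$ of rank at least three fail
to be harmonic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CV$ be a $\vee$-system in the sense of Veselov \cite{veselov} and let
$\CA$ be its hyperplane arrangement. There is a pencil of flat connections
$\nabla^t$ on the complement of $\CA$ attached to $\CV$. A polynomial vector
field that is parallel for some $\nabla^t$ with $t \ne 0$ belongs to the module
$D(\CA)$ of logarithmic vector fields. In \cite[\S 3]{fv:holonomy}, Feigin and
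Veselov asked whether there are enough such fields to generate $D(\CA)$. They
call $\CV$ \emph{harmonic} when $D(\CA)$ has a basis of this kind. For a
Coxeter system with roots of equal length, one may take the gradients of
Saito's flat coordinates \cite{fs}. So a harmonic system carries an analogue of
these coordinates.

The list of known irreducible $\vee$-systems of rank at least three in
\cite{fv:geometry} and \cite[\S 3]{fv:holonomy} consists of the Coxeter systems
and their restrictions, two classical series, and five families related to
exceptional Lie superalgebras. We recall it in \S\ref{ssect:list}. Our main
result decides the question for all of its real members.

\begin{theorem}
\label{main}
A $\vee$-system from the list in \S\ref{ssect:list} fails to be harmonic if and
only if it is one of the following.
\begin{itemize}
\item[(i)] A system $B_p(c;\gamma)$ for which
$R = \{i \mid c_i + \gamma = 0\}$ is non-empty and neither of the following
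holds:
\begin{itemize}
\item[(a)] $c_i = -2\gamma$ for all $i \notin R$;
\item[(b)] $|R| = 1$ and the $c_i$ with $i \notin R$ are all equal.
\end{itemize}
\item[(ii)] A restriction $(W,T)$, where
\begin{itemize}
\item[] $W = E_6$ and $T = A_2$, or
\item[] $W = E_7$ and $T \in \{A_2,\ A_1A_2,\ A_3,\ (A_1A_3)'',\ A_4\}$, or
\item[] $W = E_8$ and $T \in \{A_2,\ A_1A_2,\ A_3,\ A_2^2,\ A_1A_3,\ A_4,\
A_1^2A_3,\ A_2A_3,\ A_1A_4\}$.
\end{itemize}
\item[(iii)] A system $AB_4(k)$ or $(AB_4,A_1)_1(\tau)$, a system
$(AB_4,A_1)_2(\tau)$ with $\tau \ne 1/2$, or a system $D_3(\tau,\sigma)$ with
$(\tau,\sigma) \ne (1,1)$.
\end{itemize}
\end{theorem}

Part (i) accounts for the restrictions of $D_n$. Consider the subspace on which
the coordinates are equal within blocks of sizes $c_1 \ge \dots \ge c_p$, where
$p \ge 3$. The restriction to it is harmonic precisely when $c_p \ge 2$, or
$c_1 \le 2$, or $c_1 = c_{p-1}$.

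Feigin and Veselov proved in \cite{fv:holonomy} that all Coxeter systems are
harmonic, as are the systems $A_p(c)$ and the systems $B_p(c;\gamma)$ with
$R = \varnothing$. They also showed that a restriction of a Coxeter system need
not be harmonic. Freeness is not the obstacle, as every restriction of a
Coxeter arrangement is free by a theorem of Orlik and Terao \cite{ot:free}.

Our proof rests on the restriction map for logarithmic vector fields. When this
map is onto, harmonicity descends to the restriction. In the opposite
direction, we show that a parallel field on an intersection of mirrors extends
to the ambient space, unless its degree satisfies a resonance condition.
Comparing exponents then gives all the cases in (ii). Resonances do produce
further harmonic systems, such as those in (i)(b) and the restriction
$(E_8,A_5)$, and for these we write down potentials. All calculations can be
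done by hand.

We make no claim about $\vee$-systems outside the list. However, de Borbon,
Panov and Veselov \cite{dbpv} recently proved that the list, as catalogued in
\cite{sv}, contains every irreducible real $\vee$-system of rank three with at
most $27$ hyperplanes. In that range Theorem \ref{main} therefore classifies
all harmonic systems.

Section 2 collects the notation and the known results that we use. Theorem
\ref{main} is proved in Section 3. Our general references for arrangements and
root systems are \cite{ot} and \cite{bourbaki}.

\section{Preliminaries}

\subsection{Hyperplane Arrangements}

Let $\CA$ be a finite set of linear hyperplanes in a complex vector space $V$
of dimension $\ell$. Let $S$ be the ring of polynomial functions on $V$ and
$S_+$ its irrelevant ideal. We write $D(\CA)$ for the $S$-module of polynomial
vector fields tangent to all members of $\CA$, graded by the degree of the
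coefficients. It contains the Euler field $\theta_E$, of degree $1$. If
$D(\CA)$ is free, then $\CA$ is called \emph{free}, and the degrees of a
homogeneous basis form the multiset $\exp \CA$. By Saito's criterion
\cite[Thm.\ 4.19]{ot}, $\ell$ homogeneous elements of $D(\CA)$ are a basis
exactly when they are independent over $S$ and their degrees add up to $|\CA|$.

A \emph{flat} is an intersection $X$ of members of $\CA$. The hyperplanes not
containing $X$ cut out an arrangement $\CA^X$ in $X$, whose complement is
denoted by $X^\circ$. Restricting vector fields gives a degree preserving map
$q\colon D(\CA) \to D(\CA^X)$. The next fact combines
\cite[Thm.\ 4.51]{ot} and \cite[Prop.\ 4.57]{ot}.

\begin{lemma}
\label{onto}
Let $H \in \CA$. If $\CA$ and $\CA^H$ are free and
$\exp \CA^H \subseteq \exp \CA$, then $q\colon D(\CA) \to D(\CA^H)$ is
surjective.
\end{lemma}

\subsection{\texorpdfstring{$\vee$}{V}-Systems}

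From now on $V$ is the complexification of a real vector space. Let $\CV$ be a
finite family of non-zero real linear forms $\alpha$ spanning $V^*$, each with
a weight $w_\alpha > 0$. Proportional forms may be merged, where
$\lambda\alpha$ with weight $w$ counts as $\alpha$ with weight $\lambda^2 w$.
Let $\CA$ be the arrangement of their kernels. Fix $h > 0$ and define a
bilinear form and a quadratic form on $V$ by
\[
h\,(\xi,\eta) = \sum_{\alpha} w_\alpha\, \alpha(\xi)\alpha(\eta),
\qquad Q(x) = (x,x).
\]
Gradients are taken with respect to this form, and $\theta^\flat$ is the
$1$-form dual to a vector field $\theta$. Put
$\rho_\alpha(\eta) = w_\alpha\, \alpha(\eta) \grad\alpha$, so that
$\sum_\alpha \rho_\alpha$ is multiplication by $h$. Then $\CV$ is a (real)
\emph{$\vee$-system} if the connection
\[
\nabla^t_\xi\, \psi = \partial_\xi \psi
 - t \sum_{\alpha} \frac{\alpha(\xi)}{\alpha}\, \rho_\alpha \psi
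\]
is flat for every $t$; see \cite[\S 2]{fv:holonomy}. The covectors used there
are the $\sqrt{w_\alpha}\,\alpha$, and the parameter is $\kappa = th$. Changing
$h$, or scaling all weights by one factor, only reparametrizes the pencil.

For $t \ne 0$, a vector field $\psi$ with $\nabla^t\psi = 0$ is called
\emph{$t$-parallel}. If it is holomorphic on an open subset of $V$, then it is
tangent to the hyperplanes there, because $\partial_\xi\psi$ has no poles.
Taking $\xi = \theta_E$ shows that a $t$-parallel polynomial field is
homogeneous of degree $m = th$. We simply call it a \emph{parallel field of
degree $m$}. The system $\CV$ is \emph{harmonic} if $D(\CA)$ has a basis of
parallel fields. For free $\CA$ this just says that parallel fields generate
$D(\CA)$.

Parallel fields are gradients, since $(\partial_\xi\psi,\eta)$ is symmetric in
$\xi$ and $\eta$. For $F \in S$ homogeneous of degree $m+1 \ge 2$, the field
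$\grad F$ is parallel if and only if the symmetric tensor
\begin{equation}
\label{T}
T_F(\xi,\eta) = \partial_\xi\partial_\eta F - \frac{m}{h} \sum_\alpha
w_\alpha\, \alpha(\xi)\alpha(\eta)\, \frac{\alpha(\grad F)}{\alpha}
\end{equation}
vanishes; cf.\ \cite[\S 3]{fv:holonomy}. Euler's identity gives
$T_F(\theta_E,\cdot) = 0$ for every such $F$.

For a flat $X$, the non-zero forms $\alpha|_X$ with the weights $w_\alpha$ make
up a $\vee$-system $\CV^X$, the \emph{restriction} of $\CV$ to $X$
\cite{fv:discriminants}, \cite{fv:geometry}. We use the same $h$ for it. The
gradient of $\alpha|_X$ is the orthogonal projection of $\grad\alpha$ to $X$.
Projecting the equation $\nabla^t_\xi\psi = 0$ for $\xi \in X$, we see that a
holomorphic $t$-parallel field restricts to a $t$-parallel field for $\CV^X$.

\subsection{The Known Systems}
\label{ssect:list}

Here is the list from \cite{fv:geometry} and \cite[\S 3]{fv:holonomy}. We only
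consider real members of rank at least three. The symbol $\alpha\,[w]$ stands
for the form $\alpha$ with weight $w$.

A \emph{Coxeter system} is the set $\Phi^+$ of positive roots of an irreducible
finite Coxeter group $W$, with $W$-invariant weights. Its restriction to a flat
$X$ is written $(W,T)$, where $T$ is the type of the pointwise stabilizer
$W_X$. In $E_7$ there are two classes of type $A_1^3$ and two of type $A_1A_3$.
We tell them apart by their exponents, as in Table \ref{table}.

The classical series \cite{cv} depend on real numbers $c_i > 0$ and $\gamma$
with $c_i + \gamma \ge 0$. They are
\begin{align*}
A_p(c) &: \quad x_i - x_j\ [c_ic_j] \quad (0 \le i < j \le p),\\
B_p(c;\gamma) &: \quad x_i \pm x_j\ [c_ic_j] \quad (1 \le i<j \le p), \qquad
x_i\ [2c_i(c_i+\gamma)] \quad (1 \le i \le p),
\end{align*}
where forms of weight $0$ are omitted. In the remaining five families the
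indices $i<j$ run over $\{1,2,3\}$, and the parameters are such that all
displayed weights are positive:
\begin{align*}
AB_4(k) &: \quad x_i\ [\tfrac{3k+1}{2}],\quad x_i \pm x_j\ [\tfrac{3k-1}{4}],
 \quad x_4\ [\tfrac{1-k}{2k}],\quad x_1 \pm x_2 \pm x_3 \pm x_4\ [\tfrac14];\\
(AB_4,A_1)_1(\tau) &: \quad x\ [4\tau+2],\quad y\ [8\tau+8],\quad
 z\ [\tfrac{2\tau(2\tau-1)}{\tau+1}],\\
 &\qquad x \pm y\ [2],\quad x \pm z\ [2\tau],\quad x \pm 2y \pm z\ [\tau];\\
(AB_4,A_1)_2(\tau) &: \quad x_i\ [2],\quad x_i + x_j\ [1],\quad
 x_i - x_j\ [\tfrac{1}{4\tau+1}],\quad x_1+x_2+x_3\ [\tfrac{2\tau}{\tau+1}];\\
D_3(\tau,\sigma) &: \quad x_1 \pm x_2 \pm x_3\ [1],\quad
 x_1\ [2(\sigma+\tau-1)],\\
 &\qquad x_2\ [\tfrac{2(\sigma-\tau+1)}{\tau}],\quad
 x_3\ [\tfrac{2(\tau-\sigma+1)}{\sigma}];\\
G_3(\tau) &: \quad x_i\ [2\tau+1],\quad x_i - x_j\ [\tfrac{2\tau-1}{3}],\quad
 x_i \pm z\ [1],\quad z\ [\tfrac{3}{\tau}].
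\end{align*}
In $G_3(\tau)$ the coordinates satisfy $x_1+x_2+x_3 = 0$. The five arrangements
are free, with exponents $\{1,5,5,7\}$, $\{1,5,5\}$, $\{1,4,5\}$, $\{1,3,3\}$
and $\{1,5,7\}$, respectively. The irreducible real members in which a weight
vanishes already occur among the Coxeter systems, their restrictions and the
classical series. For example, $k = 1$ gives $(E_6,A_1^2)$. For all this see
\cite{fv:geometry} and \cite[\S 3]{fv:holonomy}.

\section{Proof of Theorem \ref{main}}

We begin with the passage between a system and its restrictions. After that we
treat the families with parameters, and finally the exceptional Coxeter groups.

\subsection{Restricting and Extending Parallel Fields}

Parallel fields restrict to parallel fields. So Lemma \ref{onto} has the
following consequence.

\begin{lemma}
\label{descend}
Let $\CV$ be harmonic and let $H \in \CA$. If $\CA^H$ is free and
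$\exp\CA^H \subseteq \exp\CA$, then $\CV^H$ is harmonic.
\end{lemma}

For the rest of this subsection, $\CV = \Phi^+$ is a Coxeter system of type
$A$, $D$ or $E$, with all weights equal to $1$, and $h$ is its Coxeter number.
For a flat $X$, let $\Phi_X^+$ be the set of positive roots vanishing on $X$
and put $\rho_X = \sum_{\alpha \in \Phi_X^+} \rho_\alpha$. This operator is
zero on $X$. On the span of an irreducible component of $\Phi_X^+$ it is
multiplication by the Coxeter number of that component.

A vector field $\psi$ on $X$ is $t$-parallel for $\CV^X$ if and only if
\begin{equation}
\label{onX}
\partial_\xi\psi = t \sum_{\alpha \in \Phi^+ \setminus \Phi_X^+}
\frac{\alpha(\xi)}{\alpha}\, \rho_\alpha\psi \qquad \text{for all } \xi \in X.
\end{equation}
No projection is needed here, since the right hand side is fixed by $W_X$ and
so lies in $X$.

The next lemma is a form of the usual local analysis of such connections along
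a stratum; compare \cite[\S 2]{chl}.

\begin{lemma}
\label{local}
Let $Y$ be a flat and $y_0 \in Y^\circ$. Assume that $t \ne 0$ and that no
eigenvalue of $t\rho_Y$ is a positive integer.
\begin{itemize}
\item[(i)] Let $X \supseteq Y$ be a flat. A $t$-parallel field on $X$ that is
holomorphic near $y_0$ and vanishes on $Y$ is zero.
\item[(ii)] A $t$-parallel field on $Y$ that is holomorphic near $y_0$ extends
to a $t$-parallel field on $V$ that is holomorphic near $y_0$. The extension is
unique and $W_Y$-equivariant.
\end{itemize}
\end{lemma}

\begin{proof}
Write the points of $X$ as $y + v$, with $y \in Y$ and $v \in X \cap Y^\perp$,
and let $\CE$ be the Euler field in the variables $v$. For an $X$-valued
$\psi$, equation \eqref{onX} in the direction $\CE$ reads
\begin{equation}
\label{radial}
\CE\psi = t\rho_Y\psi + K\psi, \qquad
K = t\sum_{\alpha \in \Phi^+\setminus\Phi_Y^+}
\frac{\alpha(v)}{\alpha(y+v)}\,\rho_\alpha .
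\end{equation}
The operator $K$ is holomorphic near $y_0$ and vanishes for $v = 0$. We use
subscripts for homogeneous parts with respect to $v$. Then \eqref{radial}
becomes
\[
(d - t\rho_Y)\,\psi_d = \sum_{j=1}^d K_j \psi_{d-j} \qquad (d \ge 0).
\]
As $d - t\rho_Y$ is invertible for $d \ge 1$, this proves (i).

For (ii), take $X = V$ and let $\psi_0$ be the given field. We have
$\rho_Y\psi_0 = 0$, so the recursion has a unique solution. The series
converges, because on each ray in $v$ it is a formal solution of an ordinary
differential equation with a regular singular point, depending holomorphically
on parameters. Thus $\psi$ is holomorphic and $\nabla^t_\CE\psi = 0$.

Let $\xi$ be a constant vector in $Y$ or in $Y^\perp$, and put $\epsilon = 0$
or $\epsilon = 1$ accordingly. Then $[\CE,\xi] = -\epsilon\xi$. By flatness,
$\varphi = \nabla^t_\xi\psi$ satisfies
$\nabla^t_\CE\varphi = -\epsilon\varphi$. Expand $\varphi$ into rational
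functions $\varphi_d$, homogeneous in $v$ of degree $d \ge -\epsilon$. The term
$\varphi_{-\epsilon}$ is zero. For $\epsilon = 0$ this is \eqref{onX} for
$\psi_0$, and for $\epsilon = 1$ it holds because $\rho_\alpha\psi_0 = 0$ for
all $\alpha \in \Phi_Y^+$. A lowest non-zero term would therefore satisfy
$t\rho_Y\varphi_d = (d+\epsilon)\varphi_d$ with $d + \epsilon \ge 1$, contrary
to our assumption. Hence $\psi$ is $t$-parallel. It is unique by (i). Since
$W_Y$ preserves $\nabla^t$ and fixes $\psi_0$, uniqueness implies equivariance.
\end{proof}

Let $\Pi$ be the set of simple reflections. For $I \subseteq \Pi$, let $X_I$ be
the fixed space of $I$. For $J \subseteq \Pi$ connected in the Dynkin diagram,
let $h(J)$ be its Coxeter number. We call a positive integer $m$
\emph{non-resonant for $I$} if $m\,h(J)/h \notin \BBZ$ whenever $J$ is a
connected component of $I$ or of $I \cup \{s\}$ for some $s \in \Pi$. This
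condition involves only the walls of one chamber of $\CA^{X_I}$, which will
matter in type $E_8$.

\begin{proposition}
\label{extend}
If $m$ is non-resonant for $I$, then every parallel field of degree $m$ on
$X_I$ is the restriction of a parallel field of degree $m$ on $V$.
\end{proposition}

\begin{proof}
Put $X = X_I$ and $t = m/h$, and let $\psi_0$ be the given field. Let $C$ be
the open fundamental chamber, and let $C_J \subseteq X_J^\circ$ be its open
faces. By Lemma \ref{local}(ii), $\psi_0$ extends to a small ball about any
point of $C_I$. As $C$ is convex, each such extension continues to a
$t$-parallel field along $C$. The local extensions are unique and $C_I$ is
connected, so they all yield the same field $\psi$ on $C$.

We claim that for each $s \in \Pi$ there is a ball, centred at a point of
$C_{I \cup \{s\}}$, to which $\psi$ extends as a holomorphic $s$-equivariant
field. For $s \in I$ we have just seen this. For $s \notin I$, put
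$Y = X_{I \cup \{s\}}$ and choose $y_0 \in C_{I\cup\{s\}}$. The field
$\psi_0|_Y$ is $t$-parallel. By Lemma \ref{local}(ii) it has a
$W_Y$-equivariant extension $\varphi$ to a ball $B$ about $y_0$. The fields
$\varphi|_X$ and $\psi_0$ are $t$-parallel and agree on $Y$. By Lemma
\ref{local}(i) they agree on $B \cap X$. Now $B$ meets $C_I$, and near such a
point $\varphi$ must be the unique extension of $\psi_0$. So $\varphi = \psi$
on $B \cap C$, and the claim follows.

Consequently, continuing $\psi$ from $C$ to $sC$ by a half turn around their
common wall gives $s\cdot\psi$. These paths generate the fundamental group of
$V^\circ/W$ \cite{brieskorn}. Hence $\psi$ continues to a single-valued
$W$-equivariant field on $V^\circ$. It is rational, since $\nabla^t$ has
regular singularities. By the claim it has no pole along a wall of $C$, and by
equivariance it has no pole at all. So $\psi$ is a polynomial field, and it
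restricts to $\psi_0$.
\end{proof}

We now count generators degree by degree. This is the way in which Hoge and
R\"ohrle \cite[\S 3]{hr} show that $q$ is not onto for the groups $G_{33}$ and
$G_{34}$.

\begin{corollary}
\label{count}
Let $X = X_I$ and let $m$ be non-resonant for $I$. If $m$ occurs more often in
$\exp\CA^X$ than in $\exp\CA$, then $\CV^X$ is not harmonic.
\end{corollary}

\begin{proof}
The map $q$ induces a graded linear map
$D(\CA)/S_+D(\CA) \to D(\CA^X)/S_+D(\CA^X)$. In degree $m$, the dimensions of
these two spaces are the multiplicities of $m$ in $\exp\CA$ and in
$\exp\CA^X$. If $\CV^X$ were harmonic, the map would be onto in degree $m$ by
Proposition \ref{extend}.
\end{proof}

\subsection{The Series \texorpdfstring{$B_p(c;\gamma)$}{B}}

\begin{proposition}
\label{typeB}
The system $B_p(c;\gamma)$ is harmonic if and only if $R$ is empty or one of
the conditions (a), (b) of Theorem \ref{main}(i) holds.
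\end{proposition}

\begin{proof}
We take $Q = \sum c_ix_i^2$ and $h = 2(\gamma + \sum c_i)$. Put $r = |R|$ and
\[
\theta_k = \sum_{i} x_i^{2k-1}\partial_i, \qquad
\theta' = \prod_{i \in R} x_i \prod_{i \notin R} x_i^2 \cdot
\sum_{i} x_i^{-1}\partial_i .
\]
By Saito's criterion, $\theta_1,\dots,\theta_{p-1},\theta'$ is a basis of
$D(\CA)$. If $r = 0$, then so is $\theta_1,\dots,\theta_p$.

Let $F$ be homogeneous of degree $m+1$. Because $T_F(\theta_E,\cdot) = 0$, the
tensor $T_F$ vanishes once its off-diagonal entries do. Put $a_i = 2mc_i/h$ and
$\vartheta_i = x_i\partial_i$. Multiplying the entry
$T_F(\partial_i,\partial_j)$ by $x_ix_j(x_i^2-x_j^2)$, we find that $\grad F$
is parallel if and only if
\begin{equation}
\label{epd}
x_i^2\,(\vartheta_i - a_i)\,\vartheta_j F
 = x_j^2\,(\vartheta_j - a_j)\,\vartheta_i F \qquad \text{for all } i \ne j.
\end{equation}
The series $\prod_i (1-ux_i^2)^{a_i/2}$ satisfies \eqref{epd}. As in
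\cite[\S 4]{fv:holonomy}, take $m = 2k-1$ and let $F$ be its coefficient of
$u^k$. Then $\grad F$ is parallel, and it equals $-(2m/h)\,\theta_k$ modulo
$S\theta_1 + \dots + S\theta_{k-1}$. So each $\theta_k$ may be replaced by a
parallel field. This settles the case $r = 0$.

Now let $r \ge 1$, say $1 \in R$, and put $m = \deg\theta' = 2p-r-1$. After
scaling we may assume that $\gamma = -1$, so $c_i = 1$ for $i \in R$.

Suppose that the system is harmonic. The group of sign changes acts on the
parallel fields of degree $m$, and these map onto the degree $m$ part of
$D(\CA)/S_+D(\CA)$. So some non-zero parallel field $\grad F$ of degree $m$
transforms like $\theta'$. That is, $F$ is odd in $x_i$ for $i \in R$ and even
in the other variables. Let $x_1^\nu G$ be the part of $F$ of lowest order in
$x_1$, where $G$ does not involve $x_1$. Then $\nu \ge 1$, and \eqref{epd} with
$j = 1$ gives $\vartheta_iG = a_iG$ for all $i \ne 1$. Hence these $a_i$ are
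positive integers, and $a_i$ is even for $i \notin R$. It follows that
\[
2p - r = \deg F = \nu + \sum_{i \ne 1} a_i \ \ge\ 1 + (r-1) + 2(p-r) = 2p-r .
\]
So $a_i = 2$ for $i \notin R$, and $a_i = 1$ for $i \in R\setminus\{1\}$. The
$c_i$ are proportional to the $a_i$. We obtain (b) if $r = 1$, and (a) if
$r \ge 2$.

Conversely, if (a) holds, then $h = 2m$ and $a_i = c_i$. The monomial
$\prod_i x_i^{c_i}$ satisfies \eqref{epd}, and its gradient is $\theta'$.

If (b) holds, then $a_i = 2$ for $i \ge 2$. Let $e_j$ be the elementary
symmetric polynomials in $x_2^2,\dots,x_p^2$, and put
\[
F = \sum_{k=0}^{p-1} b_k\, x_1^{2k+1} e_{p-1-k}, \qquad
b_0 = 1, \quad (2k+1)\,b_k = -(2k-1-a_1)\,b_{k-1}.
\]
Fix $i \ge 2$ and write $F = F' + x_i^2F''$ with $F'$ and $F''$ free of $x_i$.
Then \eqref{epd} becomes $\vartheta_jF' = -x_j^2(\vartheta_j - a_j)F''$. For
$j \ge 2$ this holds because $F$ is symmetric in $x_i$ and $x_j$. For $j = 1$
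it is the recursion for the $b_k$. So $\grad F$ is parallel of degree $m$.
Unlike the $\theta_k$, it is not tangent to $x_1 = 0$. Its coefficient at
$\theta'$ is thus a non-zero constant, and it may replace $\theta'$ in the
basis.
\end{proof}

\subsection{The Exceptional Families}

\begin{proposition}
\label{G3}
Every system $G_3(\tau)$ is harmonic.
\end{proposition}

\begin{proof}
Take $h = 4\tau+2$ and put
\[
P = \tfrac12(x_1^2+x_2^2+x_3^2), \qquad U = (x_1x_2x_3)^2, \qquad Z = z^2 .
\]
Then $Q = 2P + \frac{6}{h-2}Z$. Let $g(u) = u(u^2-P)(3u^2-2P)$. Since
$x_i(x_i^2 - P) = x_1x_2x_3$, we have $\sum_i g(x_i) = 0$. Define
\[
\theta = \sum_i g(x_i)\,\partial_i + g(z)\,\partial_z, \qquad
\theta' = z\prod_i (z^2-x_i^2)\,\partial_z
 = \big(Z(Z-P)^2 - U\big)\,z\,\partial_z .
\]
By Saito's criterion, $\theta_E,\theta,\theta'$ is a basis of $D(\CA)$. We have
\[
\grad P = \sum_i x_i\partial_i, \qquad
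\grad U = \tfrac23\sum_i g(x_i)\partial_i, \qquad
\grad Z = \tfrac{h-2}{3}\,z\partial_z .
\]
Let $F$ be a polynomial in $P,U,Z$, and put $A = \partial F/\partial P$ and
$B = \frac23\,\partial F/\partial U$. Then
$\grad F = A\theta_E + B\theta + C\theta'$, where $C$ is determined by
\begin{equation}
\label{C}
\tfrac{h-2}{3}\,\partial F/\partial Z
 = A + B\,(Z-P)(3Z-2P) + C\,\big(Z(Z-P)^2-U\big).
\end{equation}

Suppose that $F$ is homogeneous of degree $m+1$. As $T_F(\theta_E,\cdot) = 0$,
the tensor $T_F$ vanishes once it vanishes on the plane of directions $dz = 0$.
There it is determined by its values $T_F(\xi,\xi)$ on the three vectors
$\xi = \partial_i - \partial_j$. By symmetry it is enough to consider
$\xi = \partial_1 - \partial_2$.

Put $Y = x_3^2$. Then
\[
U = Y(Y-P)^2, \quad (x_1-x_2)^2 = 4P-3Y, \quad x_1^2+x_2^2 = 2P-Y, \quad
x_1^4+x_2^4 = 2P^2-Y^2 .
\]
Consider the $S$-linear map
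$M(\psi) = \sum_\alpha w_\alpha\,\alpha(\xi)^2\alpha(\psi)/\alpha$. The forms
$x_i - x_j$ contribute $-\frac32(h-4)\,Y(Y-P)$ to $M(\theta)$. The forms $x_i$
and $x_i \pm z$ together contribute
$(\frac h2+2)(5PY-3Y^2) - 6YZ - 8PZ + 12Z^2$. Only the forms $x_i \pm z$
contribute to $M(\theta')$. We get
\begin{align*}
M(\theta_E) &= 2h,\\
M(\theta) &= -3hY^2 + 4(h+1)PY - 6YZ - 8PZ + 12Z^2,\\
M(\theta') &= 2Z(Z-Y)(2Z-2P+Y).
\end{align*}
Moreover $\partial_\xi F = (x_1-x_2)f$, where $f = A - 3BY(Y-P)$. We regard $f$
as a polynomial in $P,Y,Z$ by substituting for $U$. Since
$\partial_\xi P = x_1-x_2$ and $\partial_\xi Y = \partial_\xi Z = 0$, the field
$\grad F$ is parallel if and only if
\begin{equation}
\label{check}
2f + (4P-3Y)\,\frac{\partial f}{\partial P}
 = \frac mh\,\big(2hA + B\,M(\theta) + C\,M(\theta')\big).
\end{equation}
Now take
\begin{align*}
F_6 &= 9hU - \tfrac23(h+10)P^3 + 30P^2Z - 45PZ^2 + \tfrac{9(2h-5)}{h-2}Z^3,\\
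F_8 &= 3hU\big((h-14)P + 21Z\big) - \tfrac29(h+7)(h-14)P^4
 + \tfrac{28}{3}(h-14)P^3Z\\
 &\qquad - 42(h-7)P^2Z^2 + 42(h-7)PZ^3 - \tfrac{9(h-7)(3h-7)}{2(h-2)}Z^4 .
\end{align*}
Equation \eqref{C} holds for $F_6$ with $C = 0$, and for $F_8$ with
$C = -18h^2$. Comparing coefficients of the powers of $Y$ verifies
\eqref{check}, with $m = 5$ and $m = 7$ respectively. Finally, $B = 6h \ne 0$
for $F_6$ and $C \ne 0$ for $F_8$. So the parallel fields $\theta_E$,
$\grad F_6$ and $\grad F_8$ form a basis.
\end{proof}

\begin{proposition}
\label{others}
No system $AB_4(k)$ or $(AB_4,A_1)_1(\tau)$ is harmonic. The system
$(AB_4,A_1)_2(\tau)$ is harmonic if and only if $\tau = 1/2$. The system
$D_3(\tau,\sigma)$ is harmonic if and only if $\tau = \sigma = 1$.
\end{proposition}

\begin{proof}
Suppose that a harmonic system has exponents $1 < m \le m'$. Then every
$\theta \in D(\CA)$ of degree $m$ has the form $\grad F + f\theta_E$. Since
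$2\theta_E^\flat = dQ$, this forces
\begin{equation}
\label{curl}
d\theta^\flat \wedge dQ = 0 .
\end{equation}

For $(AB_4,A_1)_1(\tau)$ we may take $Q = X + 2Y + \mu Z$, where $X = x^2$,
$Y = y^2$, $Z = z^2$ and $\mu = \tau/(\tau+1)$. Here $m = 5$, and $D(\CA)$
contains
\begin{align*}
\theta &= (X-Y)\,\big(2X\,x\partial_x + (3X-4Y+3Z)\,y\partial_y
 + 2Z\,z\partial_z\big),\\
\theta' &= 8Z(X-Y)\,x\partial_x + (3X^2+6XZ-Z^2-12XY+4YZ)\,z\partial_z .
\end{align*}
For these two fields, the coefficient of $dX\wedge dY\wedge dZ$ in \eqref{curl}
is $(7\mu-3)(X-Y)$ and $4(2-3\mu)(X-Y)$, respectively. No value of $\mu$ makes
both vanish, so the system is not harmonic.

The restriction of $AB_4(k)$ to $x_2 = x_3$ has the same eleven hyperplanes,
with $(x,y,z) = (x_1,x_2,x_4)$, and its quadratic form has the same shape. So
it is not harmonic. As $\{1,5,5\} \subseteq \{1,5,5,7\}$, Lemma \ref{descend}
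shows that $AB_4(k)$ is not harmonic either.

For $(AB_4,A_1)_2(\tau)$, put $p_j = x_1^j+x_2^j+x_3^j$. We may take
$Q = p_2 + \mu p_1^2$, again with $\mu = \tau/(\tau+1)$. Here $m = 4$. The
field $\theta = p_1\sum_i x_i^3\partial_i$ lies in $D(\CA)$, and
$\theta^\flat = \frac14p_1\,dp_4 + \mu p_1p_3\,dp_1$. By Newton's identities,
$p_4 - \frac43p_1p_3$ is a polynomial in $p_1$ and $p_2$. Therefore
\[
d\theta^\flat\wedge dQ = (\tfrac13-\mu)\,p_1\,dp_1\wedge dp_3\wedge dp_2 ,
\]
and harmonicity requires $\tau = 1/2$. For this value the system is the
restriction of $AB_4(1) = (E_6,A_1^2)$ to $x_4 = x_1+x_2+x_3$. Along the chain
from $E_6$ through $(E_6,A_1)$ and $(E_6,A_1^2)$ to this restriction, each step
omits one exponent; see Table \ref{table}. So it is harmonic by Lemma
\ref{descend}.

For $D_3(\tau,\sigma)$, put $X_i = x_i^2$. We may take $Q = \sum_i\mu_iX_i$
with $(\mu_1,\mu_2,\mu_3) = (1,1/\tau,1/\sigma)$. Here $m = 3$. Let $(i,j,k)$
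run over the cyclic permutations of $(1,2,3)$. Whenever $r_1+r_2+r_3 = 0$, the
field $\sum (r_kX_j + r_jX_k)\,x_i\partial_i$ lies in $D(\CA)$. For this field,
\eqref{curl} says that $\sum \mu_k(\mu_j-\mu_i)\,r_k = 0$. In a harmonic
system the three numbers $\mu_k(\mu_j-\mu_i)$ are thus equal. Their sum is
zero, so they all vanish, and $\tau = \sigma = 1$. Conversely, $D_3(1,1)$ is
the system $B_3((2,1,1);-1)$ in the coordinates $x_1$, $x_2+x_3$, $x_2-x_3$, up
to a common factor in the weights. It is harmonic by Proposition \ref{typeB}.
\end{proof}

\subsection{Restrictions of Coxeter Systems}

The Coxeter systems and the systems $A_p(c)$ are harmonic \cite{fv:holonomy}.
It remains to consider proper restrictions of Coxeter systems.

In type $A$ these are systems $A_p(c)$. In types $B$ and $D$ they are systems
$B_p(c;\gamma)$, so Proposition \ref{typeB} applies. For $D_n$, the $c_i$ are
the sizes of the blocks of non-vanishing coordinates that agree up to sign on
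the flat, and $\gamma+1$ is the number of coordinates that vanish on it.

The restrictions of $F_4$ and $H_4$ to a hyperplane have exponents $\{1,5,7\}$
and $\{1,11,19\}$, respectively. They are harmonic by Lemma \ref{descend}.

For $E_6$, $E_7$ and $E_8$, Table \ref{table} lists the classes of flats of
dimension at least three. The exponents are those of Orlik and Solomon
\cite{os}; see also \cite[App.\ C]{ot} and \cite{ot:free}. The last column of
each block tells us which of the following three arguments applies.

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabular}[t]{lll}
\hline
$T$ & $\exp\CA^X$ & \\
\hline
\multicolumn{3}{l}{$W = E_6$, \ $h = 12$}\\
$\varnothing$ & $1,4,5,7,8,11$ & \\
$A_1$ & $1,4,5,7,8$ & $\varnothing$\\
$A_1^2$ & $1,4,5,7$ & $A_1$\\
$A_2$ & $1,4,5,5$ & $m=5$\\
$A_1^3$, $A_1A_2$ & $1,4,5$ & $A_1^2$\\
$A_3$ & $1,3,4$ & $*$\\
\hline
\multicolumn{3}{l}{$W = E_7$, \ $h = 18$}\\
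$\varnothing$ & $1,5,7,9,11,13,17$ & \\
$A_1$ & $1,5,7,9,11,13$ & $\varnothing$\\
$A_1^2$ & $1,5,7,9,11$ & $A_1$\\
$A_2$ & $1,5,7,8,9$ & $m=8$\\
$(A_1^3)'$ & $1,5,7,11$ & $A_1^2$\\
$(A_1^3)''$ & $1,5,7,9$ & $A_1^2$\\
$A_1A_2$ & $1,5,7,8$ & $m=8$\\
$A_3$ & $1,5,5,7$ & $m=5$\\
$A_1^4$, $A_1^2A_2$ & $1,5,7$ & $A_1^3$\\
$(A_1A_3)'$ & $1,5,7$ & $A_1^3$\\
$(A_1A_3)''$ & $1,5,5$ & $m=5$\\
$A_2^2$ & $1,5,7$ & $*$\\
$A_4$ & $1,4,5$ & $m=4$\\
$D_4$ & $1,3,5$ & $*$\\
\hline
\end{tabular}
\qquad
\begin{tabular}[t]{lll}
\hline
$T$ & $\exp\CA^X$ & \\
\hline
\multicolumn{3}{l}{$W = E_8$, \ $h = 30$}\\
$\varnothing$ & $1,7,11,13,17,19,23,29$ & \\
$A_1$ & $1,7,11,13,17,19,23$ & $\varnothing$\\
$A_1^2$ & $1,7,11,13,17,19$ & $A_1$\\
$A_2$ & $1,7,11,13,14,17$ & $m=14$\\
$A_1^3$ & $1,7,11,13,17$ & $A_1^2$\\
$A_1A_2$ & $1,7,11,13,14$ & $m=14$\\
$A_3$ & $1,7,9,11,13$ & $m=9$\\
$A_1^4$, $A_1^2A_2$ & $1,7,11,13$ & $A_1^3$\\
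$A_2^2$ & $1,7,11,11$ & $m=11$\\
$A_1A_3$ & $1,7,9,11$ & $m=9$\\
$A_4$ & $1,7,8,9$ & $m=8$\\
$D_4$ & $1,5,7,11$ & $*$\\
$A_1^3A_2$, $A_1A_2^2$ & $1,7,11$ & $A_1^2A_2$\\
$A_1^2A_3$, $A_2A_3$ & $1,7,9$ & $m=9$\\
$A_1A_4$ & $1,7,8$ & $m=8$\\
$A_1D_4$, $D_5$ & $1,5,7$ & $D_4$\\
$A_5$ & $1,5,7$ & $*$\\
\hline
\end{tabular}
\medskip
\caption{Restrictions of rank at least three in type $E$.}
\label{table}
\end{table}

\emph{Rows marked $*$.} Counting the roots with a given restriction identifies
these five systems, up to a common factor in the weights; cf.\
\cite{fv:discriminants}, \cite{fv:geometry}.
\begin{itemize}
\item $(E_7,D_4)$ consists of $x_i \pm x_j\ [8]$ and $x_i\ [4]$. It is a
Coxeter system of type $B_3$.
\item $(E_8,D_4)$ is the Coxeter system of type $F_4$ with weight $1$ on the
long roots and weight $8$ on the short roots.
\item $(E_6,A_3)$ consists of $x_2 \pm x_3\ [6]$, together with
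$x_1 \pm x_j\ [4]$ and $x_j\ [4]$ for $j = 2,3$. This is
$B_3((1,\frac32,\frac32);-1)$, which satisfies condition (b).
\item $(E_7,A_2^2)$ consists of $x_i\ [9]$, $x_i-x_j\ [1]$, $x_i \pm z\ [3]$
and $z\ [9]$. This is $G_3(1)$.
\item $(E_8,A_5)$ consists of $x_i\ [15]$, $x_i-x_j\ [1]$, $x_i \pm z\ [6]$ and
$z\ [24]$. This is $G_3(\frac34)$.
\end{itemize}
The first two are harmonic by \cite{fv:holonomy}, and the other three by
Propositions \ref{typeB} and \ref{G3}.

\emph{Rows marked with a type $T'$.} Here $X$ is a hyperplane in a flat of type
$T'$, and the exponents of $(W,T')$ contain those of $(W,T)$. For $T' = A_1^3$
in $E_7$ this inclusion holds for both classes. Working down the table, Lemma
\ref{descend} shows that all these systems are harmonic.

\emph{Rows marked with a number $m$.} These are the fifteen systems in Theorem
\ref{main}(ii). In each of them $m$ occurs more often in $\exp\CA^X$ than in
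$\exp\CA$. By Corollary \ref{count} it suffices to find a subset
$I \subseteq \Pi$ in the given class for which $m$ is non-resonant.

Let $d$ be the denominator of $m/h$ in lowest terms. We need that $d$ divides
none of the numbers $h(J)$ in question. Since $\dim X \ge 3$, each $J$ has at
most $\ell-2$ elements. In $E_6$ we have $d = 12$ and $h(J) \le 6$. In $E_7$ we
have $d \in \{9,18\}$ and $h(J) \le 8$. In $E_8$ we have $h(J) \le 12$, and
$d \in \{15,30\}$ unless $m = 9$. In all these cases any $I$ will do.

Finally let $W = E_8$ and $m = 9$, so that $d = 10$. The only $J$ with
$10 \mid h(J)$ is $\{2,\dots,7\}$, of type $D_6$, in the numbering of
\cite{bourbaki}. For the types $A_3$, $A_1A_3$, $A_1^2A_3$ and $A_2A_3$ we take
\[
I = \{6,7,8\},\quad \{1,6,7,8\},\quad \{1,2,6,7,8\},\quad \{1,3,6,7,8\},
\]
respectively. Each of these sets omits both $4$ and $5$. So no $I \cup \{s\}$
contains $\{2,\dots,7\}$, and $9$ is non-resonant for $I$.

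Hence none of the fifteen systems is harmonic. Together with Propositions
\ref{typeB}, \ref{G3} and \ref{others}, this proves Theorem \ref{main}. \qed

\begin{thebibliography}{dBPV26}

\bibitem[Bou68]{bourbaki}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann,
Paris, 1968.

\bibitem[Bri71]{brieskorn}
E.~Brieskorn, \emph{Die Fundamentalgruppe des Raumes der regul\"aren Orbits
einer endlichen komplexen Spiegelungsgruppe}, Invent. Math. \textbf{12} (1971),
57--61.

\bibitem[CHL05]{chl}
W.~Couwenberg, G.~Heckman, and E.~Looijenga, \emph{Geometric structures on the
complement of a projective arrangement}, Publ. Math. Inst. Hautes \'Etudes Sci.
\textbf{101} (2005), 69--161.

\bibitem[CV01]{cv}
O.~A. Chalykh and A.~P. Veselov, \emph{Locus configurations and
$\vee$-systems}, Phys. Lett. A \textbf{285} (2001), 339--349.

\bibitem[dBPV26]{dbpv}
M.~de Borbon, D.~Panov, and A.~P. Veselov, \emph{Euclidean $\vee$-systems and
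real PK arrangements}, arXiv:2607.04859.

\bibitem[FS12]{fs}
M.~Feigin and A.~Silantyev, \emph{Singular polynomials from orbit spaces},
Compos. Math. \textbf{148} (2012), 1867--1879.

\bibitem[FV07]{fv:discriminants}
M.~V. Feigin and A.~P. Veselov, \emph{Logarithmic Frobenius structures and
Coxeter discriminants}, Adv. Math. \textbf{212} (2007), 143--162.

\bibitem[FV08]{fv:geometry}
M.~V. Feigin and A.~P. Veselov, \emph{On the geometry of $\vee$-systems},
Amer. Math. Soc. Transl. (2) \textbf{224} (2008), 111--123.

\bibitem[FV18]{fv:holonomy}
M.~V. Feigin and A.~P. Veselov, \emph{$\vee$-systems, holonomy Lie algebras,
and logarithmic vector fields}, Int. Math. Res. Not. IMRN (2018), 2070--2098;
arXiv:1409.2424.

\bibitem[HR13]{hr}
T.~Hoge and G.~R\"ohrle, \emph{Reflection arrangements are hereditarily free},
T\^ohoku Math. J. \textbf{65} (2013), 313--319.

\bibitem[OS83]{os}
P.~Orlik and L.~Solomon, \emph{Coxeter arrangements}, Singularities, Part 2,
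Proc. Sympos. Pure Math., vol.~40, Amer. Math. Soc., 1983, pp.~269--291.

\bibitem[OT92]{ot}
P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math.
Wiss., vol.~300, Springer-Verlag, 1992.

\bibitem[OT93]{ot:free}
P.~Orlik and H.~Terao, \emph{Coxeter arrangements are hereditarily free},
T\^ohoku Math. J. \textbf{45} (1993), 369--383.

\bibitem[SV14]{sv}
V.~Schreiber and A.~P. Veselov, \emph{On deformation and classification of
$\vee$-systems}, J. Nonlinear Math. Phys. \textbf{21} (2014), 543--583.

\bibitem[Ves99]{veselov}
A.~P. Veselov, \emph{Deformations of the root systems and new solutions to
generalised WDVV equations}, Phys. Lett. A \textbf{261} (1999), 297--302.

\end{thebibliography}

\end{document}
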